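\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\toD}{\stackrel{D}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Largest eigenvalues for heavy-tailed linear processes]
{A short proof of the Poisson limit for the largest eigenvalues of
heavy-tailed sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the rows of a $p\times n$ matrix $X$ be independent copies of a linear
process whose noise has tail index $\alpha\in(0,4)$. A theorem of Davis,
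Pfaffel and Stelzer states that the largest eigenvalues of $XX^\T$, centered
and scaled, converge to the points of a Poisson process. We prove it by three
elementary moment bounds, without large deviation results and without passing
through finite moving averages. The argument allows faster growth of $p$ and
needs no tail balancing. It also shows that the original centering can fail if
$\alpha=2$, the variance is finite and $p$ grows very slowly. We determine
exactly when this happens and give a centering that is always valid.
\end{abstract}

\keywords{Sample covariance matrix, largest eigenvalue, regular variation,
linear process, Poisson process, von Bahr--Esseen inequality}
\subjclass[2020]{60B20, 60G55, 60G70}

\maketitle

\section{Introduction}

Principal component analysis rests on the largest eigenvalues of a
\emph{sample covariance matrix} $XX^\T$, where the $p\times n$ matrix $X$ holds
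$n$ observations of a $p$-dimensional time series. For financial data, $p$ is
often large, the observations are serially dependent, and their fourth moments
may be infinite. Our aim is a short and complete derivation of the basic limit
theorem for this situation.

We first recall what is known. If the entries of $X$ are iid Gaussian and $p$
is proportional to $n$, the largest eigenvalue has Tracy--Widom fluctuations
\cite{Joh}. If they are iid with regularly varying tails of index $\alpha<4$,
the largest eigenvalues follow the largest squared entries and have a Poisson
limit. This goes back to Soshnikov \cite{Sos04,Sos06} and to Auffinger, Ben
Arous and P\'ech\'e \cite{ABP}. Heiny and Mikosch \cite{HM17} treat iid entries
under general polynomial growth of $p$, by large deviation techniques.

Davis, Pfaffel and Stelzer \cite{DPS} obtained the Poisson limit when the rows
of $X$ are independent linear processes. They bound the off-diagonal part of
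$XX^\T$ in the row-sum norm, using truncated moments of order up to four
according to the value of $\alpha$. They analyze the diagonal by large
deviation results, first for finite moving averages and then in the limit,
with separate arguments for $\alpha<2$ and $\alpha\ge2$. Linear dependence
between the rows was added by Davis, Mikosch and Pfaffel \cite{DMP}; see also
\cite{DHMX}. The closest later work is that of Heiny and Mikosch \cite{HM21},
who allow $p=n^\beta\ell(n)$ with $\beta\le 1$ and $\ell$ slowly varying, under
a stronger summability condition on the coefficients. These papers also rely
on large deviations of heavy-tailed sums. Basrak, Cho, Heiny and Jung
\cite{BCHJ} handle $m$-dependent entries, with $p$ proportional to $n$, by a
block decomposition.

Our proof sorts the terms of $XX^\T$ into \emph{squares} of noise variables and
\emph{products of two different} noise variables. The products have finite
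moments of every order $r<\alpha$. One bound for such a moment removes all of
them, on and off the diagonal, with no truncation. The squares are cut at a
single level. A second moment removes the small ones, and a fractional moment
shows that the large ones are unaffected by the time shifts in the linear
process. What remains is the diagonal matrix of the largest squared noise
variable in each row. The only outside results needed are Karamata's theorem,
Weyl's inequality and the Laplace functional criterion for point processes.

The ingredients have a history. The reduction to a diagonal matrix by Weyl's
inequality, and the splitting of lagged products into independent
subsequences, are taken from \cite{DPS}. The Frobenius norm is a standard tool
in this area \cite{HM17,BCHJ}. That a row contains at most one very large entry
is the observation behind \cite{Sos04,ABP}. Truncation followed by Chebyshev's
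inequality and Karamata's theorem is the classical route to stable limits, as
in \cite{DR}. The moment inequality is due to von Bahr and Esseen \cite{vBE}.
Our contribution is to arrange these so that one short argument covers all
$\alpha\in(0,4)$ and infinite filters.

Section~\ref{sec:results} states the results, compares them with
\cite[Theorem~1]{DPS}, and gives an example showing that one boundary case of
that theorem needs a correction. Section~\ref{sec:proofs} contains the proofs.
Our terminology for regular variation and point processes is that of
\cite{Res}.

\section{Main results for heavy-tailed linear processes}\label{sec:results}

\subsection{The limit theorem for the largest eigenvalues}

Let $Z_{it}$, $i\ge1$, $t\in\mathbb Z$, be iid copies of a random variable $Z$
such that, for some $\alpha\in(0,4)$ and some sequence $(a_n)$,
\begin{equation}\label{rv}
nP(|Z|>a_nx)\to x^{-\alpha},\qquad x>0.
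\end{equation}
Let $(c_k)_{k\in\mathbb Z}$ be real numbers, not all zero, with
\begin{equation}\label{sum}
\sum_k|c_k|^\delta<\infty\qquad\text{for some }0<\delta<\min\{\alpha,1\}.
\end{equation}
The $p\times n$ matrix $X$ has the entries
\begin{equation}\label{model}
X_{it}=\sum_k c_kZ_{i,t-k},\qquad 1\le i\le p,\quad 1\le t\le n,
\end{equation}
and $\lambda_1\ge\dots\ge\lambda_p$ are the eigenvalues of $XX^\T$. Throughout,
$p=p_n\to\infty$ as $n\to\infty$, and we abbreviate
\[
a=a_{np},\qquad \sigma^2=\sum_kc_k^2,\qquad
m_n=E\big(Z^2\1_{\{|Z|\le a\}}\big),\qquad
M_i=a^{-2}\max_{1\le t\le n}Z_{it}^2 .
\]
The point process studied in \cite{DPS} is
\[
N_n=\sum_{i=1}^p\varepsilon_{a^{-2}(\lambda_i-n\mu_{X,\alpha})},\qquad
\mu_{X,\alpha}=\begin{cases}
0&\text{if }\alpha<2,\\
\sigma^2m_n&\text{if }\alpha=2\text{ and }EZ^2=\infty,\\
\sigma^2EZ^2&\text{otherwise,}
\end{cases}
\]
where $\varepsilon_x$ is the unit mass at $x$. Point processes are taken on
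$(0,\infty]$ with the vague topology, so points that are not positive are
discarded. We write $N$ for the Poisson process with intensity measure
\[
\nu((x,\infty])=\sigma^\alpha x^{-\alpha/2},\qquad x>0.
\]

\begin{theorem}\label{main}
Assume \eqref{rv}--\eqref{model}, and let $EZ=0$ if $\alpha\ge2$. Suppose that
\begin{equation}\label{beta}
p=O(n^\beta)\qquad\text{for some $\beta>0$ with}\quad
2\beta(\alpha-2)<4-\alpha .
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[(i)] In operator norm,
\[
\norm{a^{-2}\big(XX^\T-n\sigma^2m_nI_p\big)
-\sigma^2\,\diag(M_1,\dots,M_p)}_2\toP0 .
\]
\item[(ii)] $\sum_{i=1}^p\varepsilon_{a^{-2}(\lambda_i-n\sigma^2m_n)}\toD N$.
\item[(iii)] $N_n\toD N$, except possibly when $\alpha=2$ and $EZ^2<\infty$.
In that case $N_n\toD N$ if and only if
\begin{equation}\label{dn}
d_n:=na^{-2}E\big(Z^2\1_{\{|Z|>a\}}\big)\to0 .
\end{equation}
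\end{enumerate}
\end{theorem}

The points of $N$ can be written as $\sigma^2\Gamma_j^{-2/\alpha}$, where
$\Gamma_1<\Gamma_2<\cdots$ are the arrival times of a unit rate Poisson
process. This yields the joint limit of the top eigenvalues.

\begin{corollary}\label{top}
Under the assumptions of Theorem~\ref{main}, for every fixed $k$,
\[
a^{-2}\big(\lambda_j-n\sigma^2m_n\big)_{1\le j\le k}\toD
\sigma^2\big(\Gamma_j^{-2/\alpha}\big)_{1\le j\le k}.
\]
The same holds with $\mu_{X,\alpha}$ in place of $\sigma^2m_n$ whenever
$N_n\toD N$.
\end{corollary}

For iid entries and $\alpha<2$ the growth condition disappears. The next
statement contains \cite[Theorem~2]{DPS}.

\begin{corollary}\label{iid}
If $X_{it}=Z_{it}$ and \eqref{rv} holds with $\alpha<2$, then $N_n\toD N$ for
every sequence $p_n\to\infty$.
\end{corollary}

\subsection{Discussion and an example}\label{sec:discussion}

The hypotheses of \cite[Theorem~1]{DPS} imply those of Theorem~\ref{main}.
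For $\alpha\le2$, condition \eqref{beta} admits every $\beta$. For $\alpha>2$
it reads $\beta<(4-\alpha)/(2\alpha-4)$, whereas \cite{DPS} requires
\[
\beta<\max\Big\{\frac13,\frac{4-\alpha}{4\alpha-4}\Big\}\quad(2<\alpha<3),
\qquad
\beta<\frac{4-\alpha}{3\alpha-4}\quad(3\le\alpha<4).
\]
Both bounds are smaller than ours; note that $(4-\alpha)/(2\alpha-4)>1/2$ for
$2<\alpha<3$. Moreover, \cite{DPS} assumes mean zero and tail balancing for
$\alpha>5/3$. We use mean zero only for $\alpha\ge2$, and tail balancing not at
all. We do not claim that \eqref{beta} is optimal: for $\alpha>8/3$ the results
of \cite{HM17,HM21} reach larger $\beta$ under their own hypotheses.

Condition \eqref{dn} does not appear in \cite{DPS}. It holds automatically if
$p\ge n^\eta$ for some $\eta>0$, because $d_n\le n(np)^{-1+o(1)}$ when
$\alpha=2$ and $EZ^2<\infty$. It cannot be omitted, however. Let $Z$ be
symmetric with $P(Z^2>x)=1/(x\log^2x)$ for $x\ge e$. Then $\alpha=2$,
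$EZ^2<\infty$, and $b=a^2$ satisfies $b\log^2b\sim np$. Hence
\[
d_n\ge\frac nb\int_b^\infty\frac{dx}{x\log^2x}=\frac{n}{b\log b}
\sim\frac{\log(np)}{p}.
\]
With $p=\lceil\sqrt{\log n}\,\rceil$ all hypotheses of \cite[Theorem~1]{DPS}
hold, but $d_n\to\infty$, so $N_n$ does not converge to $N$. The reason is that
$Z^2$ has tail index one, where sums must be centered by a truncated mean even
if the mean exists; see \cite{Ber}. Thus part (iii) proves
\cite[Theorem~1]{DPS} in every case in which it is true, and part (ii) repairs
the remaining cases.

\subsection{Extension to random coefficients}

As in \cite{DPS}, the coefficients may depend on the row. Let $(\theta_i)$ be
a random sequence independent of $(Z_{it})$, and replace $c_k$ in row $i$ of
\eqref{model} by $c_k(\theta_i)$. We assume that the functions $c_k(\cdot)$ are
measurable and that $|c_k(\cdot)|\le\tilde c_k$, where $(\tilde c_k)$ satisfies
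\eqref{sum}. Put $\sigma_i^2=\sum_kc_k(\theta_i)^2$.

\begin{theorem}\label{random}
Let $Z$ and $p$ be as in Theorem~\ref{main}, and suppose that
$p^{-1}\sum_{i=1}^p\sigma_i^\alpha\to Y$ almost surely. Then, conditionally on
$(\theta_i)$, the point process of the eigenvalues of
\[
a^{-2}\big(XX^\T-nm_n\,\diag(\sigma_1^2,\dots,\sigma_p^2)\big)
\]
converges in distribution to a Poisson process whose intensity measure gives
mass $Yx^{-\alpha/2}$ to $(x,\infty]$. For $\alpha<2$ the centering may be
omitted.
\end{theorem}

The ergodic theorem provides $Y$ for the stationary sequences and Markov chains
of \cite[Theorem~3]{DPS}, so for $\alpha<2$ we recover that result. For
$\alpha\ge2$, note that we center each row by its own constant.

\section{Proofs and auxiliary estimates}\label{sec:proofs}

Let $D$ be the diagonal matrix that collects the squares of noise variables in
$XX^\T$, that is,
\[
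D_{ii}=\sum_kc_k^2\sum_{t=1}^nZ_{i,t-k}^2 .
\]
After listing the tools in Section~\ref{sec:tools}, we show that $XX^\T$ is
close to $D$ (Section~\ref{sec:cross}) and that $D$ is governed by the row
maxima (Section~\ref{sec:squares}). Section~\ref{sec:final} combines the two
facts. The assumptions of Theorem~\ref{main} are in force unless stated
otherwise, and $C$ denotes constants that do not depend on $n$ or on any index.

\subsection{Moment bounds}\label{sec:tools}

By \eqref{rv}, $E|Z|^r<\infty$ for $0<r<\alpha$, and $a=(np)^{1/\alpha+o(1)}$.
In particular $E\sum_k|c_kZ_{i,t-k}|^\delta<\infty$. So the series
\eqref{model} converge absolutely almost surely, and products of them may be
rearranged freely.

Put $U=Z^2/a^2$ and $\gamma=\alpha/2\in(0,2)$. Karamata's theorem
\cite[Theorem~0.6]{Res} and integration by parts give, for fixed $\epsilon>0$,
\begin{align}
np\,E\big(U^s\1_{\{U\le\epsilon\}}\big)
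&\to\frac{\gamma}{s-\gamma}\,\epsilon^{s-\gamma}\qquad(s>\gamma),\label{K1}\\
np\,E\big(U^s\1_{\{U>\epsilon\}}\big)
&\to\frac{\gamma}{\gamma-s}\,\epsilon^{s-\gamma}\qquad(0\le s<\gamma).\label{K2}
\end{align}
We also need two standard inequalities, the second from \cite{vBE}.

\begin{lemma}\label{moments}
Let $0<r\le2$ and $\rho=\min\{r,1\}$. Let $\xi_k$ be random variables with
finite $r$-th moments.
\begin{enumerate}
\item[(a)] For real $b_k$,
$\;E\big|\sum_kb_k\xi_k\big|^r\le\big(\sum_k|b_k|^\rho\big)^{r/\rho}
\sup_kE|\xi_k|^r$.
\item[(b)] If $r\le1$, or if the $\xi_k$ are independent with mean zero, then
$E\big|\sum_{k=1}^n\xi_k\big|^r\le2\sum_{k=1}^nE|\xi_k|^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le1$ both claims follow from $|x+y|^r\le|x|^r+|y|^r$. For $r>1$, (a) is
Minkowski's inequality. For (b), the function $g(x)=\mathrm{sgn}(x)|x|^{r-1}$
satisfies $|g(x+u)-g(x)|\le2|u|^{r-1}$. Integrating in $u$ gives
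$|x+y|^r\le|x|^r+rg(x)y+2|y|^r$. Put $x=\xi_1+\dots+\xi_{k-1}$ and $y=\xi_k$,
take expectations, and use induction on $k$.
\end{proof}

\subsection{Cross products in operator norm}\label{sec:cross}

\begin{proposition}\label{cross}
$a^{-2}\norm{XX^\T-D}_2\toP0$.
\end{proposition}

\begin{proof}
We first choose an exponent $r$ with
\begin{equation}\label{r}
\frac{2r}{\alpha}>\frac{1+2\beta}{1+\beta}.
\end{equation}
If $\alpha>2$, take $r=2$; then \eqref{r} is the inequality in \eqref{beta}.
If $\alpha\le2$, take $r\in[\delta,\alpha)$ so close to $\alpha$ that \eqref{r}
holds and that $r>1$ if $\alpha>1$. In both cases $\delta\le r\le2$ and
$E|Z|^r<\infty$. Since $p=O(n^\beta)$, we have
$p^2n=O\big((np)^{(1+2\beta)/(1+\beta)}\big)$, and so \eqref{r} gives
\begin{equation}\label{rate}
p^2n=o(a^{2r}).
\end{equation}

Let $\kappa=(EZ)^2$ if $\alpha>1$ and $\kappa=0$ otherwise. Multiplying out, we
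find $XX^\T-D=R+B$ with
\[
R_{ij}=\sum_{k,l}{}^{*}\,c_kc_l\sum_{t=1}^n\big(Z_{i,t-k}Z_{j,t-l}-\kappa\big),
\qquad B_{ij}=n\kappa\sum_{k,l}{}^{*}\,c_kc_l,
\]
where the star restricts the sum to $(i,k)\ne(j,l)$. The matrix $B$ vanishes
for $\alpha\ge2$, and for $\alpha<2$ we have $\norm{B}_2\le Cnp=o(a^2)$.

Fix $(i,k)\ne(j,l)$ and put $W_t=Z_{i,t-k}Z_{j,t-l}-\kappa$. The two factors
are independent. Hence $E|W_t|^r\le C$, and $EW_t=0$ if $r>1$. If $i\ne j$, the
$W_t$ are independent. If $i=j$, then for $s\ne t$ the variables $W_s$ and
$W_t$ share a factor only when $|s-t|=|k-l|$. Sorting the indices $t$ by the
parity of $\lfloor t/|k-l|\rfloor$ therefore splits $(W_t)$ into two families,
each consisting of independent variables. In either case
Lemma~\ref{moments}(b) gives $E|\sum_{t=1}^nW_t|^r\le Cn$. By
Lemma~\ref{moments}(a) and \eqref{sum}, it follows that $E|R_{ij}|^r\le Cn$.

The operator norm is at most the Frobenius norm, and $r/2\le1$. Thus
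\[
E\norm{R}_2^r\le E\Big(\sum_{i,j}R_{ij}^2\Big)^{r/2}
\le\sum_{i,j}E|R_{ij}|^r\le Cp^2n .
\]
By \eqref{rate} and Markov's inequality, $a^{-2}\norm{R}_2\toP0$.
\end{proof}

\subsection{Squares on the diagonal}\label{sec:squares}

The next proof uses only \eqref{rv}, \eqref{sum} and $n,p\to\infty$.

\begin{proposition}\label{squares}
$\max_{1\le i\le p}\big|a^{-2}(D_{ii}-n\sigma^2m_n)-\sigma^2M_i\big|\toP0$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and $\epsilon\in(0,1)$ with $\sigma^2\epsilon\le\eta$. Write
$U_{it}=Z_{it}^2/a^2$ and
\[
L_{it}=U_{it}\1_{\{U_{it}\le\epsilon\}}-E\big(U\1_{\{U\le1\}}\big),\qquad
V_{it}=U_{it}\1_{\{U_{it}>\epsilon\}} .
\]
Since $L_{it}+V_{it}=a^{-2}(Z_{it}^2-m_n)$, the expression inside the absolute
value equals
\[
\sum_kc_k^2\sum_{t=1}^nL_{i,t-k}
+\sum_kc_k^2\sum_{t=1}^n(V_{i,t-k}-V_{it})
+\sigma^2\Big(\sum_{t=1}^nV_{it}-M_i\Big)
=:\mathrm{I}_i+\mathrm{II}_i+\mathrm{III}_i .
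\]
By \eqref{K2} with $s=0$, we have $pn^2P(U>\epsilon)^2=O(1/p)$.

The $L_{it}$ are iid with
$|EL_{it}|=E(U\1_{\{\epsilon<U\le1\}})\le P(U>\epsilon)$. So
Lemma~\ref{moments}(a) and \eqref{K1} give
\[
E\max_i\mathrm{I}_i^2\le p\,\sigma^4E\Big(\sum_{t=1}^nL_{1t}\Big)^2
\le\sigma^4\Big(np\,E\big(U^2\1_{\{U\le\epsilon\}}\big)
+pn^2P(U>\epsilon)^2\Big)
\to\frac{\sigma^4\gamma}{2-\gamma}\,\epsilon^{2-\gamma}.
\]

In the inner sum of $\mathrm{II}_i$, all but $2\min\{|k|,n\}$ terms cancel.
As $x\mapsto|x|^{\delta/2}$ is subadditive,
\[
E\max_i|\mathrm{II}_i|^{\delta/2}
\le2\,np\,E\big(U^{\delta/2}\1_{\{U>\epsilon\}}\big)
\sum_k|c_k|^\delta\min\Big\{\frac{|k|}{n},1\Big\}\to0 .
\]
Indeed, the factor before the sum is bounded by \eqref{K2}, because
$\delta/2<\gamma$, and the sum tends to zero by \eqref{sum} and dominated
convergence.

If exactly one of $U_{i1},\dots,U_{in}$ exceeds $\epsilon$, then
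$\mathrm{III}_i=0$. If none does, then $|\mathrm{III}_i|\le\sigma^2\epsilon$.
Hence
\[
P\big(\max_i|\mathrm{III}_i|>\eta\big)\le pn^2P(U>\epsilon)^2\to0 .
\]

Markov's inequality now yields
\[
\limsup_{n\to\infty}
P\big(\max_i|\mathrm{I}_i+\mathrm{II}_i+\mathrm{III}_i|>3\eta\big)
\le C\eta^{-2}\epsilon^{2-\gamma},
\]
with $C$ independent of $\epsilon$. The left side does not depend on
$\epsilon$, and $\gamma<2$. Letting $\epsilon\to0$ proves the claim.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and its corollaries}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Propositions~\ref{cross} and~\ref{squares} by the
triangle inequality.

For (ii), put $\ell_i=a^{-2}(\lambda_i-n\sigma^2m_n)$, and let
$\zeta_1\ge\dots\ge\zeta_p$ be the ordered values of
$\sigma^2M_1,\dots,\sigma^2M_p$. By Weyl's inequality
\cite[Corollary~III.2.6]{Bha}, the ordered eigenvalues of two symmetric
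matrices differ by at most the operator norm of the difference. So (i) gives
\[
\Delta_n:=\max_i|\ell_i-\zeta_i|\toP0 .
\]
The $M_i$ are iid, and \eqref{rv} implies
\begin{equation}\label{tail}
pP(M_1>x)=p\big(1-(1-P(U>x))^n\big)\to x^{-\alpha/2},\qquad x>0 .
\end{equation}
Hence $pP(\sigma^2M_1\in\cdot\,)\to\nu$ vaguely on $(0,\infty]$. Let $f\ge0$
be continuous on $(0,\infty]$ and vanish on $(0,c]$ for some $c>0$. Extend $f$
by zero to $(-\infty,0]$. Then
\[
Ee^{-\sum_if(\zeta_i)}=\Big(1-E\big(1-e^{-f(\sigma^2M_1)}\big)\Big)^p
\to\exp\Big(-\int(1-e^{-f})\,d\nu\Big)=Ee^{-N(f)} .
\]
The function $f$ is uniformly continuous on $\R$; let $\omega$ be its modulus
of continuity. On the event $\{\Delta_n\le c/2\}$,
\[
\Big|\sum_if(\ell_i)-\sum_if(\zeta_i)\Big|
\le\omega(\Delta_n)\,\#\{i:\zeta_i>c/2\}.
\]
The last factor has bounded expectation by \eqref{tail}, so the difference
tends to zero in probability. Therefore $Ee^{-\sum_if(\ell_i)}\to Ee^{-N(f)}$
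for all such $f$. This is equivalent to (ii) by
\cite[Proposition~3.19]{Res}.

For (iii), the points of $N_n$ are $\ell_i+h_n$, where
$h_n=na^{-2}(\sigma^2m_n-\mu_{X,\alpha})$. If $h_n\to0$, the proof of (ii)
applies with $\ell_i+h_n$ in place of $\ell_i$. Now
\[
h_n=\sigma^2nE\big(U\1_{\{U\le1\}}\big)\quad(\alpha<2),\qquad
h_n=-\sigma^2nE\big(U\1_{\{U>1\}}\big)\quad(\alpha>2),
\]
and these are $O(1/p)$ by \eqref{K1} and \eqref{K2} with $s=1$. If $\alpha=2$,
then $h_n=0$ when $EZ^2=\infty$, and $h_n=-\sigma^2d_n$ when $EZ^2<\infty$.

It remains to see that \eqref{dn} is necessary in the last case. If
$d_n\ge d>0$ along a subsequence, then along it, by (ii),
\[
P\big(N_n((1,\infty])=0\big)\ge P(\ell_1\le1+\sigma^2d)
\to e^{-\nu((1+\sigma^2d,\infty])}>P\big(N((1,\infty])=0\big).
\]
So $N_n$ does not converge to $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{top}]
The $j$-th largest point is at most $x>0$ exactly when $(x,\infty]$ contains
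fewer than $j$ points. The counts of finitely many such intervals converge
jointly, because $\nu$ has no atoms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iid}]
We transpose, as in \cite{DPS,HM17}. The matrices $XX^\T$ and $X^\T X$ have the
same positive eigenvalues, and $a_{np}$ is symmetric in $n$ and $p$. So we may
interchange $n$ and $p$ whenever $p>n$. The proof of Theorem~\ref{main}, with
$\beta=1$, applies to any sequence of pairs $(n,p)$ with $n\ge p\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{random}}

Fix a realization of $(\theta_i)$ along which the averages converge. The
estimates in Sections~\ref{sec:cross} and~\ref{sec:squares} use only upper
bounds on the absolute values of the coefficients. With $\tilde c_k$ as these
bounds they remain valid, with $\sigma_i^2$ in place of $\sigma^2$ in row $i$.
Hence the matrix in the theorem differs from
$\diag(\sigma_1^2M_1,\dots,\sigma_p^2M_p)$ by $o_P(1)$ in operator norm.

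By monotonicity, \eqref{tail} holds uniformly on $[x_0,\infty)$ for every
$x_0>0$. Since the $\sigma_i$ are bounded, it follows that, for $x>0$,
\[
\max_{i\le p}P(\sigma_i^2M_i>x)=O(1/p),\qquad
\sum_{i=1}^pP(\sigma_i^2M_i>x)\to Yx^{-\alpha/2}.
\]
So the Laplace functional $\prod_i\big(1-E(1-e^{-f(\sigma_i^2M_i)})\big)$
converges to that of the stated Poisson process. We pass to the eigenvalues
exactly as in the proof of Theorem~\ref{main}(ii). For $\alpha<2$ the centering
matrix has norm $O(na^{-2}m_n)=O(1/p)$ after scaling, so it can be dropped.
\qed

\end{document}
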